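# An elementary proof of the tight Turán bounds for complete partite hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Zhang and Ge proved that $\mathrm{ex}_r(n,K^{(r)}_{s_1,\dots,s_{r-1},t})=\Theta(t^{1/b}n^{r-1/b})$ for large $t$, where $b=s_1\cdots s_{r-1}$. They also proved the analogous result for complete bipartite $r$-graphs. We give one short, self-contained proof of both lower bounds. It uses only Lagrange interpolation, the pigeonhole principle and basic facts about finite fields. The constants are explicit, and $t$ may be as large as $n$. A separate short argument recovers their lower bound for Berge theta hypergraphs.

## 1. Introduction

An *$r$-graph* is an $r$-uniform hypergraph. The Turán number $\mathrm{ex}_r(n,F)$ is the largest number of edges in an $n$-vertex $r$-graph with no copy of $F$. A *common neighbour* of the $(r-1)$-sets $X_1,\dots,X_b$ is a vertex $v$ such that every $X_k\cup\{v\}$ is an edge.

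For an $(r-1)$-graph $H$, let $H(t)$ be the $r$-graph with $t$ new vertices whose edges are the sets $X\cup\{v\}$, where $X\in E(H)$ and $v$ is new. Two cases concern us.

- If $H$ is complete $(r-1)$-partite with part sizes $s_1,\dots,s_{r-1}$, then $H(t)=K^{(r)}_{s_1,\dots,s_{r-1},t}$. Here $H$ has $b=s_1\cdots s_{r-1}$ edges.
- If $H$ is a matching of $b$ edges, then $H(t)$ is the complete bipartite $r$-graph $K^{(r)}_{t,b}$ of Mubayi and Verstraëte [MV].

The main result of Xu, Zhang and Ge [XZG, Theorems 1.1 and 1.3] is that in both cases
$$\mathrm{ex}_r(n,H(t))=\Omega\big(t^{1/b}n^{r-1/b}\big)$$
for all sufficiently large $t$, as $n\to\infty$. The implied constant does not depend on $t$. This matches the upper bound from the counting method of Kővári, Sós and Turán [KST] and Erdős [E].

### Previous proofs

There are two established routes to such lower bounds.

**Random polynomials.** Ma, Yuan and Zhang [MYZ] obtained the exponent $r-1/b$ in the complete partite case by Bukh's random algebraic method [B1]. Following Bukh and Tait [BT], the proof in [XZG] gains the factor $t^{1/b}$ by superposing several random hypergraphs. It uses high moments, deletion, and a dichotomy for point counts on varieties [BC] that rests on the Lang–Weil estimate.

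Conlon [C2] avoids Lang–Weil for the one-sided graph problem, using dimension, irreducible components and Bézout's theorem instead. Further algebraic geometry gives the best general thresholds I know. The exponent $r-1/b$ is attained for $t>9^{b+o(b)}$, by Bukh [B2] for graphs and by Chen, Liu, Yang and Ye [CLYY] for every $(r-1)$-partite $H$.

**Norms.** The norm graphs of Kollár, Rónyai and Szabó [KRS] and Alon, Rónyai and Szabó [ARS] treat $r=2$. Pohoata and Zakharov [PZ] extended them to complete partite hypergraphs with $t>((r-1)(b-1))!$. Theirs is the shortest previous proof of the hypergraph exponent that I know. It combines a random selection of Galois conjugates with the main lemma of [KRS], whose proof uses commutative algebra and the theory of finite morphisms.

### What is new

We give a construction whose entire analysis is elementary. Fix $r\ge2$ and $b\ge1$. Let $d_1,\dots,d_r$ be the $r$ smallest odd primes greater than $b$, and put $D=d_1\cdots d_r$.

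**Theorem 1.** *Whenever $D^b<t\le n$, there is an $r$-graph on $n$ vertices with at least*
$$\frac1{4D^2}\Big(\frac tn\Big)^{1/b}\Big\lfloor \frac nr\Big\rfloor^r$$
*edges in which any $b$ distinct $(r-1)$-sets have fewer than $t$ common neighbours.*

This one hypergraph is $H(t)$-free for every $(r-1)$-graph $H$ with $b$ edges. So Theorem 1 contains both lower bounds above.

**Corollary 2.** *For $D^b<t\le n$ and positive integers $s_1,\dots,s_{r-1}$ with product $b$,*
$$\mathrm{ex}_r\big(n,K^{(r)}_{s_1,\dots,s_{r-1},t}\big)=\Theta\big(t^{1/b}n^{r-1/b}\big),\qquad \mathrm{ex}_r\big(n,K^{(r)}_{t,b}\big)=\Theta\big(t^{1/b}n^{r-1/b}\big).$$
*The implied constants depend only on $r$ and $b$.*

The contribution is the proof of Theorem 1, which is given in full in Section 2. Its main idea is to take *irreducible polynomials* as vertices. Common neighbourhoods are then controlled by interpolation in one variable, and no algebraic geometry or randomness is needed.

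The statement is also stronger than that of [XZG]: it is explicit, it is uniform up to $t=n$, and it applies to every $H$. The threshold $D^b$, which is $b^{(r+o(1))b}$ for fixed $r$, does not improve those of [B2, CLYY].

Several ingredients have precedents. Defining edges by a product of conjugates comes from [KRS, PZ], and choosing its value by pigeonhole appears in [PZ]. Allowing several values to gain the factor $t^{1/b}$ is in the spirit of [F, ARS, BT]. Sums of roots of irreducible polynomials of coprime degrees were studied by Brawley and Carlitz [BrC].

Section 3 gives the standard upper bound. Section 4, which is independent of the rest, reproves the remaining lower bound of [XZG].

## 2. Proof of Theorem 1

**Lemma 3.** *Let $K$ be a field, let $c_1,\dots,c_b\in K$, and let $(a_{kj})$ be a $b\times d$ matrix over $K$ in which no element occurs in two different rows. Let $Z\subset K[T]$ be a finite set of polynomials that agree in all coefficients of degree at least $b$. If*
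$$\prod_{j=1}^d P(a_{kj})=c_k\qquad\text{for all }P\in Z\text{ and }1\le k\le b,$$
*then $|Z|\le d^b$.*

*Proof.* Assume that $Z$ is nonempty and fix $P_0\in Z$. For $e\in\{0,\dots,d-1\}^b$, define a function $m_e:Z\to K$ by
$$m_e(P)=\prod_{k=1}^b\prod_{j=1}^{e_k}P(a_{kj}).$$
Let $W$ be the span of these $d^b$ functions. It suffices to show that $W$ contains every function $Z\to K$.

Fix $e$, and let $x_k=a_{k,e_k+1}$ be the first unused entry of row $k$. The function $P\mapsto P(x_k)m_e(P)$ lies in $W$. Indeed, if $e_k<d-1$, it equals $m_{e'}$, where $e'$ is $e$ with $e_k$ increased by one. If $e_k=d-1$, it equals $c_km_{e'}$, where $e'$ is $e$ with $e_k$ reset to zero.

The points $x_1,\dots,x_b$ are distinct, and $P-P_0$ has degree less than $b$. By Lagrange interpolation applied to $P-P_0$, each coefficient of $P$, viewed as a function on $Z$, is a linear combination of $1,P(x_1),\dots,P(x_b)$. Its product with $m_e$ therefore lies in $W$.

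Since $e$ was arbitrary, $W$ is closed under multiplication by each coefficient. It contains $m_0=1$, so it contains every polynomial in the coefficients. The coefficient vectors of the members of $Z$ are finitely many distinct points, so every function on $Z$ is such a polynomial. ∎

We now construct the hypergraph. Let $q$ be the least power of $2$ with $q^b\ge Dn$. Then $q<2Dn^{1/b}$.

**Step 1: the vertices.** Since $d_i$ is prime, every element of $\mathbb F_{q^{d_i}}\setminus\mathbb F_q$ has degree $d_i$ over $\mathbb F_q$. Hence there are
$$\frac{q^{d_i}-q}{d_i}\ge\frac{q^{d_i}}{D}$$
monic irreducible polynomials of degree $d_i$ over $\mathbb F_q$. There are $q^{d_i-b}$ choices for the coefficients of $T^b,\dots,T^{d_i-1}$. So at least $q^b/D\ge n$ of these polynomials agree in all coefficients of degree at least $b$. Let $V_i$ consist of $\lfloor n/r\rfloor$ of them.

The vertex set is $V_1\cup\dots\cup V_r$, padded with isolated vertices to size $n$.

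**Step 2: the edges.** Give $(P_1,\dots,P_r)\in V_1\times\dots\times V_r$ the colour
$$\chi(P_1,\dots,P_r)=\prod_{P_1(\alpha_1)=0}\cdots\prod_{P_r(\alpha_r)=0}(\alpha_1+\dots+\alpha_r),$$
where the roots are taken in $\mathbb F_{q^D}$. For $r=2$ this is the resultant. The map $x\mapsto x^q$ permutes the factors, so the colour lies in $\mathbb F_q$.

Let $h$ be the largest integer with $(hD)^b<t$. Then $1\le h\le q$ and $2h\ge h+1\ge t^{1/b}/D$. Take as edges the tuples having one of the $h$ most frequent colours. Their number is at least
$$\frac hq\Big\lfloor\frac nr\Big\rfloor^r\ge\frac1{4D^2}\Big(\frac tn\Big)^{1/b}\Big\lfloor\frac nr\Big\rfloor^r.$$

**Step 3: different tuples have different root sums.** Fix $i$. For a tuple $X=(P_j)_{j\ne i}$ with $P_j\in V_j$, let $S(X)$ be the list of the $D/d_i$ sums $\sum_{j\ne i}\alpha_j$, where $\alpha_j$ runs over the roots of $P_j$. We claim that distinct tuples have disjoint lists.

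Suppose that $\sum_{j\ne i}\alpha_j=\sum_{j\ne i}\alpha'_j$, where $\alpha_j$ and $\alpha'_j$ are roots of $P_j\in V_j$ and $P'_j\in V_j$ respectively. Fix $j\ne i$ and put $\delta=\alpha_j-\alpha'_j\in\mathbb F_{q^{d_j}}$. The equation shows that $\delta$ also lies in $\mathbb F_{q^{D/d_j}}$, which contains all the other summands. Since $d_j$ and $D/d_j$ are coprime, $\delta\in\mathbb F_q$.

Thus $P_j(T+\delta)$ is monic and irreducible over $\mathbb F_q$ and vanishes at $\alpha'_j$. It therefore equals $P'_j(T)$. As $d_j-1\ge b$, the polynomials $P_j$ and $P'_j$ have the same coefficient of $T^{d_j-1}$, and this gives $d_j\delta=0$. Since $d_j$ is odd, $\delta=0$. Hence $P_j=P'_j$ for every $j\ne i$, as claimed.

**Step 4: common neighbours.** Let $X_1,\dots,X_b$ be distinct $(r-1)$-sets with a common neighbour, say in $V_i$. Then each $X_k$ has one member in each $V_j$ with $j\ne i$, and all the common neighbours lie in $V_i$.

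In characteristic $2$, each $P\in V_i$ satisfies $\prod_{P(\alpha)=0}(a+\alpha)=P(a)$. So the colour of $X_k\cup\{P\}$ is
$$\prod_{a\in S(X_k)}P(a).$$
By Step 3, Lemma 3 applies to the matrix with rows $S(X_1),\dots,S(X_b)$. For any colours $c_1,\dots,c_b$, it shows that at most $(D/d_i)^b\le D^b$ vertices $P\in V_i$ give $X_k\cup\{P\}$ colour $c_k$ for every $k$.

Only $h$ colours are used for edges. Hence $X_1,\dots,X_b$ have at most $h^bD^b<t$ common neighbours. This proves Theorem 1. ∎

## 3. Proof of Corollary 2

The lower bounds follow from Theorem 1, since $n>D>r$ gives $\lfloor n/r\rfloor\ge n/(2r)$. The upper bounds follow from the classical argument of [KST, E], which we include for completeness.

Let $H$ be complete $(r-1)$-partite or a matching, with $b$ edges and $v\le(r-1)b$ vertices. Let $G$ be an $H(t)$-free $r$-graph on $n$ vertices, and put $p=r!\,e(G)/n^r$. A *homomorphism* is a map of vertex sets that sends each edge onto an edge. A uniformly random map from a single edge to $V(G)$ is a homomorphism with probability $p$.

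Suppose we replace one vertex of a hypergraph by $s$ copies of itself. Once the images of the other vertices are fixed, the copies behave independently. By Jensen's inequality, the new homomorphism probability is at least the $s$-th power of the old one.

In the complete partite case, apply this to $r-1$ vertices of a single edge in turn, with $s=s_1,\dots,s_{r-1}$. In the matching case, apply the same argument once, replacing $r-1$ vertices of the edge together by $b$ copies. In either case there are at least $p^bn^{v+1}$ homomorphisms $H(1)\to G$.

At most $(t-1)n^v$ of them are injective on $V(H)$, because $G$ is $H(t)$-free. At most $\binom v2n^v$ are not injective on $V(H)$. Thus $p^bn\le t+v^2$, that is,
$$e(G)\le\frac1{r!}(t+v^2)^{1/b}n^{r-1/b}.\qquad∎$$

## 4. Berge theta hypergraphs

A *Berge path* of length $\ell$ from $x$ to $y$ is a sequence $x=v_0,e_1,v_1,\dots,e_\ell,v_\ell=y$ of distinct vertices and distinct edges with $v_{j-1},v_j\in e_j$. A *Berge theta* $\Theta^B_{\ell,t}$ consists of $t$ such paths from $x$ to $y$ in which all $t\ell$ edges, and all $t(\ell-1)$ inner vertices $v_j$, are distinct.

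The following is [XZG, Theorem 1.6], made uniform in $t$. The exponent of $n$ is due to Conlon [C1] for $r=2$ and to He and Tait [HT] in general.

**Theorem 4.** *For $r,\ell\ge2$ there are $c,t_0>0$ such that $\mathrm{ex}_r(n,\Theta^B_{\ell,t})\ge c\,t^{1/\ell}n^{1+1/\ell}$ whenever $t_0<t\le n$.*

In place of moments and Lang–Weil, we use two textbook facts.

- **(A)** Any $N+1$ rational functions in $N$ variables over a field satisfy a nonzero polynomial relation over that field.
- **(B)** A nonzero polynomial of degree less than $g$ over a field cannot vanish on a Cartesian product of sets of size $g$.

The parameter count below is the one behind [C1, HT]. I make no claim to the idea of using generic coefficients instead of random ones, which goes back at least to [BBK]. I also recall, but have not confirmed, a related use of transcendence degree in the machine-generated proof of the rational exponents conjecture announced in 2026.

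**Lemma 5.** *For positive integers $a,k,\ell$ there is a positive integer $C$ such that, for every power $q$ of $2$, some map $f:\mathbb F_q^a\to\mathbb F_q^k$ has the following property.*

*Let $A_1,\dots,A_\ell:\mathbb F_q^{k\ell}\to\mathbb F_q^a$ be affine maps, let $c_1,\dots,c_\ell\in\mathbb F_q^k$, and let $Z\subseteq\mathbb F_q^{k\ell}$. If the $\ell|Z|$ points $A_j(z)$ with $z\in Z$ are distinct and all satisfy $f(A_j(z))=c_j$, then $|Z|\le C$.*

*Proof.* The $A_j$ and $c_j$ are described by $w=\ell(a(k\ell+1)+k)$ scalars. Put $m=w+1$. We take $f$ to be a $k$-tuple of polynomials of degree less than $m\ell$, and identify it with its vector of $N$ coefficients.

For $z_1,\dots,z_m\in\mathbb F_q^{k\ell}$, consider the system
$$f(A_j(z_i))=c_j\qquad(1\le i\le m,\ 1\le j\le\ell).\tag{1}$$
It consists of $M=mk\ell$ linear equations in the coefficients of $f$. The entries of its matrix and right-hand side are polynomials over $\mathbb F_2$, independent of $q$, in the $w+M$ scalars describing the $A_j$, $c_j$ and $z_i$.

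Call a solution $(f,A,c,z)$ of (1) *proper* if the $m\ell$ points $A_j(z_i)$ are distinct. In that case, for each of these points there is a product of $m\ell-1$ affine functions that vanishes at all the others but not at it. So the matrix has rank $M$, and some $M\times M$ minor is nonzero.

Now take any $M\times M$ minor $\Delta$ that is not the zero polynomial. Cramer's rule expresses the corresponding $M$ coefficients of $f$ as rational functions over $\mathbb F_2$ with denominator $\Delta$. The variables are the other $N-M$ coefficients and the $w+M$ scalars, so there are $N+w$ variables in all.

For each coordinate $u\in\{1,\dots,k\ell\}$, the $N$ coefficients of $f$ together with $z_{1u},\dots,z_{mu}$ are thus $N+w+1$ rational functions in $N+w$ variables. By (A), they satisfy a nonzero polynomial relation over $\mathbb F_2$. This relation holds at every solution of (1) with $\Delta\ne0$.

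Multiply these relations over all $\Delta$ and $u$. We obtain a nonzero polynomial $Q$ in $N+m$ variables, independent of $q$, such that
$$Q(f,z_{1u},\dots,z_{mu})=0\quad\text{for every proper solution and every }u.\tag{2}$$

Put $g=\deg Q+1$ and $C=(mg)^{k\ell}$. If $q<g$, then any $f$ works, since $|Z|\le q^{k\ell}\le C$. Otherwise, by (B), we may choose $f\in\mathbb F_q^N$ so that $Q(f,\cdot)$ is a nonzero polynomial.

Suppose that $Z$ is as in the statement and $|Z|>C$. Then some coordinate $u$ takes at least $mg$ values on $Z$. Choose disjoint sets $S_1,\dots,S_m$, each consisting of $g$ of these values. Every point of $S_1\times\dots\times S_m$ has the form $(z_{1u},\dots,z_{mu})$ for distinct $z_1,\dots,z_m\in Z$, and these give a proper solution. By (2), $Q(f,\cdot)$ vanishes on $S_1\times\dots\times S_m$, contradicting (B). ∎

*Proof of Theorem 4.* Let $q$ be the least power of $2$ with $q^\ell\ge n$. Apply Lemma 5 with $a=r\ell$ and $k=(r-1)\ell-1$. Put $t_0=Cr^\ell$, and let $h$ be the largest integer with $C(rh)^\ell<t$. Then $1\le h\le q\le q^k$ and $h=\Omega_{r,\ell}(t^{1/\ell})$.

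Let $V_1,\dots,V_r$ be disjoint copies of a subset of $\mathbb F_q^\ell$ of size $\lfloor n/r\rfloor$. Colour $V_1\times\dots\times V_r\subseteq\mathbb F_q^a$ by $f$, and take as edges the tuples having one of the $h$ most frequent colours. Since $q<2n^{1/\ell}$, the number of edges is at least
$$hq^{-k}\lfloor n/r\rfloor^r=\Omega_{r,\ell}\big(t^{1/\ell}n^{1+1/\ell}\big).$$

Suppose this hypergraph contains a $\Theta^B_{\ell,t}$ with ends $x$ and $y$. Classify its paths by the colours of $e_1,\dots,e_\ell$ and by the parts containing $v_1,\dots,v_{\ell-1}$. There are at most $(rh)^\ell$ classes.

Encode a path by listing $v_1,\dots,v_{\ell-1}$ and then, for each $j$, the $r-2$ vertices of $e_j\setminus\{v_{j-1},v_j\}$ in order of their parts. The list has $(\ell-1)+\ell(r-2)=k$ entries, possibly with repetitions, so it is a point $z\in\mathbb F_q^{k\ell}$.

Within one class we have $e_j=A_j(z)$ for a fixed affine map $A_j$. This map copies the appropriate entries of $z$, and inserts $x$ if $j=1$ and $y$ if $j=\ell$. All edges of the theta are distinct, so by Lemma 5 each class has at most $C$ paths. Hence $t\le C(rh)^\ell<t$, a contradiction. ∎
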